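# Flatness of elliptic exchange algebras and quantization of the Odesskii–Feigin Hamiltonian structures

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathcal E$ be an elliptic curve and let $(n_t,k_t)$, $1\le t\le h$, be pairs of coprime integers with $1\le k_t<n_t$. In their study of bundles on $\mathcal E$ with parabolic structure group, Odesskii and Feigin [1] attached to these data a $\mathbb Z^h$-graded Poisson algebra
$$P=q_{n_1,k_1}\widehat\otimes\dots\widehat\otimes q_{n_h,k_h}(\mathcal E)$$
over a field $M$ of meromorphic functions. Their main result is Proposition 4, which rests on their Proposition 3 and formula (8). It says that $P$ has a quantization $Q(\tau)$, that $Q(\tau)$ maps to explicit exchange algebras $A_l(\mathcal E,\tau)$, and that $P$ and $Q(\tau)$ both have the Hilbert function
$$\prod_{1\le a\le b\le h}(1-t_a\cdots t_b)^{-d(N_a\Delta\cdots\Delta N_b)}\tag{1}$$
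(see **Notations**). These statements appear in [1] without proofs. This paper proves them for every $\tau\in\mathbb C$, points of finite order included. For $h\ge3$, two constants in the definitions of [1] must be corrected, since otherwise the bracket does not preserve $P$; see the Remark in §1.

I know of no earlier proof in this generality. When all $k_t=1$, a quantization is given by a shuffle product [2], [3]. When $h=1$, the expected quantization is the quadratic algebra $Q_{n,k}(\mathcal E,\tau)$, and its bosonization rests on a theta identity of Odesskii [4], proved in detail in [5]. Chirvasitu, Kanda and Smith [6] computed its Hilbert function for $\tau$ of infinite order. They use the Yang–Baxter equation for Belavin's $R$-matrix and count the zeros of determinants of operators built from it. Hua and Polishchuk [7] treat the Poisson bosonization for $h=1$ by derived geometry.

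The proof below is short because $Q(\tau)$ is never presented by generators and relations. It is constructed inside the exchange algebras, so associativity and the bosonization map come for free. The exchange algebras are shown to be flat by removing one term of the continued fraction at a time. The Hilbert function can then be read off at $\tau=0$. Belavin's matrix, special bases of theta functions and determinants of theta operators are not needed; the only elliptic identities used are (2) and (3). The question, treated in [6], of when the quadratic relations suffice for $h=1$ is not part of the theorem and is not addressed.

Several ingredients are borrowed. Filtering a space of functions by residues goes back to Feigin and Stoyanovsky [8]. The operators (10) are a form of the Shibukawa–Ueno $R$-matrix [9], [10]. Evaluation on strings and shifted vanishing conditions are used in [2], [3]. The operator (16) and the cancellation of its poles come from the identity in [4].

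The paper is arranged as follows. In **§1** the algebra $P$ is shown to be a polynomial ring. In **§2** the exchange algebras are shown to be flat. In **§3** we map spaces of non-symmetric functions to them. In **§4** we construct the quantization.

## Notations

Let $\mathcal E=\mathbb C/\Gamma$, where $\Gamma=\mathbb Z+\mathbb Z\eta$ and $\operatorname{Im}\eta>0$. The theta function $\theta$ of [1] has period $1$ and simple zeros on $\Gamma$, and $\theta(u+\eta)=\theta(-u)=-e^{-2\pi\mathrm iu}\theta(u)$. Put
$$\zeta(u)=\frac{\theta'(u)}{\theta(u)}-\pi\mathrm i,\qquad \phi(u,v)=\frac{\theta'(0)\theta(u+v)}{\theta(u)\theta(v)},\qquad \varepsilon=\frac{\theta(\tau)}{\theta'(0)},$$
$$\psi(u)=\varepsilon\phi(\tau,u)=\frac{\theta(u+\tau)}{\theta(u)},\qquad \chi(u)=e^{-\pi\mathrm i\tau}\frac{\theta(u+\tau/2)}{\theta(u-\tau/2)}.$$
The function $\zeta$ is odd. The Kronecker function $\phi$ is symmetric, has period $1$, and satisfies $\phi(-u,-v)=-\phi(u,v)$ and $\phi(u+\eta,v)=e^{-2\pi\mathrm iv}\phi(u,v)$. It also satisfies the classical identities
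$$\phi(u,a)\phi(u,-a)=\wp(u)-\wp(a),\tag{2}$$
$$\phi(u,a)\phi(v,b)=\phi(u+v,a)\phi(v,b-a)+\phi(u+v,b)\phi(u,a-b).\tag{3}$$

For a sequence $N$, let $d(N)$ be the determinant of the tridiagonal matrix with diagonal $N$ and entries $-1$ next to the diagonal. The sequence $N\Delta N'$ is obtained by concatenating $N$ and $N'$ and replacing the two entries at the junction by their sum. Let $N_t$ be the sequence of entries, all $\ge2$, of the negative continued fraction of $n_t/k_t$. Let $p_t$ be its length and $C_t$ its tridiagonal matrix, which is positive definite. In each $\mathbb C^{p_t}$ put $\kappa'=(1,0,\dots,0)$ and $\kappa''=(0,\dots,0,1)$.

For a finite set of variables $v$, let $\mathcal O(v)$ be the ring of meromorphic functions of $(v,\tau)$ whose polar divisor contains no hyperplane $\tau=\text{const}$. Its quotient by any $\tau-\tau_0$ is the field of meromorphic functions of $v$. Put
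$$z=(z_1,\dots,z_{h-1}),\qquad R=\mathcal O(z),\qquad M=R/\tau R.$$
In [1], $z_t$ is written $z_{t,t+1}$. An element of $M$ is said to depend holomorphically on $\tau$ if it is given by an element of $R$.

By the Weierstrass theorem, every element of $R$ is a unit times an entire function of $\tau$. Finitely generated ideals of entire functions are principal [11], so the same is true in $R$. Hence *finitely generated torsion-free $R$-modules are free.*

Let $C$ be a positive definite symmetric integer matrix and $c$ a vector. A function $f(x)$ has *type* $(C,c)$ if it has period $1$ in each $x_\mu$ and
$$f(\dots,x_\mu+\eta,\dots)=e^{-2\pi\mathrm i(Cx+c)_\mu}f(x).\tag{4}$$
We call $c$ the *constant* of $f$. Entire functions of this type are called theta functions. By Fourier expansion they form a space of dimension $\det C$. Translating $x$ by $v$ adds $Cv$ to the constant.

If $c$ is an affine function of $(z,\tau)$, a *theta function over $R$* is a meromorphic function of $(x,z,\tau)$ of type $(C,c)$ whose polar divisor is independent of $x$ and contains no hyperplane $\tau=\text{const}$. These functions form a free $R$-module, with a basis of translates of a basis for $c=0$; the coordinates are found by evaluation at $\det C$ general points. Theta functions over $M$ are defined in the same way.

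We call $1,\dots,h$ *colours*. A degree $\alpha\in\mathbb Z^h_{\ge0}$ has $\alpha_t$ ordered *slots* of colour $t$, and a slot $i$ of colour $t$ carries a variable $x^i\in\mathbb C^{p_t}$. A *link* is a pair $(i,j)$ of slots of colours $t$ and $t+1$. For a link put
$$u_{ij}=x^i_{p_t}-x^j_1+z_t.$$
The group $S_\alpha=\prod S_{\alpha_t}$ permutes the slots. The basis vectors of $\mathbb Z^h$ are $\delta_t$, and $\delta_I=\sum_{t\in I}\delta_t$ for an interval $I$ of colours.

## §1. Generators of the algebra $q_{n_1,k_1}\widehat\otimes\dots\widehat\otimes q_{n_h,k_h}(\mathcal E)$

The component $P_\alpha$ consists of the meromorphic functions $f(x;z)$ that satisfy four conditions.

1. $f$ is $S_\alpha$-invariant.
2. $f$ has type $(C_t,0)$ in each slot of colour $t$.
3. $\hat f=f\prod_{\text{links}}\theta(u_{ij})$ is holomorphic in $x$.
4. $\hat f$ vanishes when $u_{ij}=u_{i'j}=0$ with $i\ne i'$, and when $u_{ij}=u_{ij'}=0$ with $j\ne j'$.

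For $f\in P_\alpha$ and $g\in P_\beta$, the product is $fg=\sum f(S)g(S')$. The sum is over all splittings of the slots of $\alpha+\beta$ into sets $S,S'$ of degrees $\alpha,\beta$. Each summand satisfies condition 4: either the three slots involved lie in the same set, or one of the two links joins $S$ to $S'$.

Let $D_t$ be the constant vector field that moves each variable of colour $t-1$, $t$, $t+1$ with velocity
$$C_{t-1}^{-1}\kappa'',\qquad -C_t^{-1}(\kappa'+\kappa''),\qquad C_{t+1}^{-1}\kappa'$$
respectively, fixes the other colours, and moves $z$ so that every $u_{ij}$ is fixed. Put $D_\alpha=\sum\alpha_tD_t$ and $\rho_\alpha=\exp(\tau D_\alpha)$.

In [1] the bracket is defined through generating series. Written out, it is
$$\{f,g\}=\sum_{S,S'}\Big(f(S)\,D_\alpha g(S')-g(S')\,D_\beta f(S)+\sum_{i\in S,\ j\in S'}K_{ij}\big(f(S)g(S')\big)\Big).\tag{5}$$
For a link, $K_{ij}=-K_{ji}=\zeta(u_{ij})$. For two slots of colour $t$,
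$$K_{ij}=\zeta(w_1)+\zeta(w_{p_t})+\sum_{0<\mu<p_t}\phi(-w_\mu,w_{\mu+1})\,s_1\cdots s_\mu,$$
where $w=x^j-x^i$ and $s_\mu$ interchanges $x^i_\mu$ and $x^j_\mu$. Otherwise $K_{ij}=0$. That (5) is a Poisson bracket on $P$ will be proved in §4.

**Remark.** By Cramer's rule, the components of $D_t$ are the ratios of determinants listed in [1, §§4–5], with two exceptions. We have $D_tz_{t+1}=-1/n_{t+1}$ and $D_tz_{t-2}=1/n_{t-1}$, where [1] has zero. This matters only for $h\ge3$, and the change is necessary. Take $0\ne f\in P_{\delta_1}$ and a function $g\in P_{\delta_2+\delta_3}$ that has a pole. With the printed values, $fD_1g$ has a double pole and the other terms of (5) have at most simple poles, so $\{f,g\}\notin P$.

Let $I=\{a,\dots,b\}$. A *chain* $Z$ over $I$ is a choice of one slot of each colour in $I$. Define $\operatorname{Res}_If$ by multiplying $f$ by $\theta(u_{ij})$ for each link inside $Z$, and then setting these $u_{ij}$ equal to zero. By symmetry the choice of $Z$ does not matter. If there is no chain over $I$, put $\operatorname{Res}_If=0$.

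**Proposition 1.** *Let $f\in P_\alpha$. Then $\operatorname{Res}_If$ has no poles coming from links that join $Z$ to a slot outside $Z$ whose colour lies in $I$.*

**Proof.** Let $j\notin Z$ and $i\in Z$ have colour $t\in I$. After restriction, the links joining $j$ to $Z$ contribute the denominators $\theta(x^i_1-x^j_1)$ if $t>a$, and $\theta(x^j_{p_t}-x^i_{p_t})$ if $t<b$. By conditions 2 and 4, the restriction of $\hat f$ vanishes on each of these divisors. This suffices unless the two divisors coincide, that is, unless $p_t=1$ and $a<t<b$. In that case we need a double zero.

Let $i^-,i^+$ be the neighbours of $i$ in $Z$, and put $\xi=x^{i^-}_{p_{t-1}}+z_{t-1}$ and $\xi'=x^{i^+}_1-z_t$. The function $\hat f$ vanishes for $\xi=x^i=x^j$ and for $x^i=x^j=\xi'$. Where all four variables are equal, we therefore have
$$\partial_{\xi'}\hat f=0,\qquad(\partial_{x^i}+\partial_{x^j}+\partial_{\xi'})\hat f=0.$$
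By symmetry $\partial_{x^i}\hat f=\partial_{x^j}\hat f$ there. Hence $\partial_{x^j}\hat f=0$. ∎

In the variables of $Z$, the function $\operatorname{Res}_If$ has a type whose matrix is the tridiagonal matrix of $N_a\Delta\cdots\Delta N_b$ and whose constant depends only on $z$. Let $\Theta_I$ be the space of theta functions over $M$ of this type. Its dimension is $d_I=d(N_a\Delta\cdots\Delta N_b)$.

**Proposition 2.** *$P$ is a polynomial ring over $M$ with $d_I$ generators of degree $\delta_I$ for each interval $I$. In particular, its Hilbert function is (1).*

**Proof.** First, $\operatorname{Res}_I:P_{\delta_I}\to\Theta_I$ is onto. In this degree, $\hat f$ is an arbitrary theta function for the sequence obtained by concatenating $N_a,\dots,N_b$ and adding $1$ on both sides of each junction. Restrict to $u_{ij}=0$ one junction at a time. Each step passes from a sequence $(U,m+1,m'+1,U')$ to $(U,m+m',U')$. Its kernel consists of $\theta(u_{ij})$ times the theta functions for the direct sum of the matrices of $(U,m)$ and $(m',U')$. Expanding the determinants gives
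$$d(U,m+1,m'+1,U')=d(U,m)\,d(m',U')+d(U,m+m',U'),$$
so each step is onto.

List the intervals as $I_1,I_2,\dots$ in order of nondecreasing length. Let $P^{(r)}$ be the common kernel of the maps $\operatorname{Res}_{I_s}$ with $s>r$. A splitting that separates a chain contributes nothing to the residue of a product along that chain. So $\operatorname{Res}_I$ satisfies the Leibniz rule, and $P^{(r)}$ is a subalgebra. The intervals of length one give $P^{(0)}=M$.

Let $I=I_r$, let $\vartheta_1,\dots,\vartheta_{d_I}$ be a basis of $\Theta_I$, and let $f\in P^{(r)}$. The residues of $f$ over longer intervals vanish, so $\operatorname{Res}_If$ has no poles along the links that prolong $Z$. By Proposition 1 it is then holomorphic in the variables of $Z$. Thus
$$\operatorname{Res}_If=\sum_k\vartheta_k\cdot\partial_kf,$$
where $\partial_kf$ is a function of the remaining slots. It inherits conditions 1–4 and the vanishing of residues from $f$. Indeed, a factor $\theta(u_{ij})$ with exactly one slot in $Z$ does not vanish identically when conditions are imposed on the remaining slots only. Hence $\partial_kf\in P^{(r)}$.

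The maps $\partial_k$ are derivations of $P^{(r)}$ that lower the degree. They commute, because the double residue along two disjoint chains, in either order, is the restriction of $\hat f$ divided by the remaining theta factors. Choose $v_k\in P_{\delta_I}\subset P^{(r)}$ with $\operatorname{Res}_Iv_k=\vartheta_k$. Then $(\partial_kv_m)$ is the identity matrix, and the common kernel of the $\partial_k$ is $P^{(r-1)}$. Taylor's formula now shows that $P^{(r)}$ is the polynomial ring $P^{(r-1)}[v_1,\dots,v_{d_I}]$. ∎

## §2. Flatness of the algebra $A_l(\mathcal E,\tau)$

Call a pair $(\mu,t)$ with $1\le\mu\le p_t$ a *node*. Fix positive integers $l=(l_{\mu,t})$ and variables $y_{\mu,t,a}$, $1\le a\le l_{\mu,t}$. The fields $D_\alpha$ move $y_{\mu,t,a}$ as they move the $\mu$-th coordinate of a variable of colour $t$.

The algebra $\mathcal A_l$ is generated by $\mathcal O(y,z)$ and letters $e^t_a$, where $a=(a_1,\dots,a_{p_t})$ and $1\le a_\mu\le l_{\mu,t}$. There are three kinds of relations. First,
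$$e^t_aF=F'e^t_a,\tag{6}$$
where $F'$ is obtained from $\rho_{\delta_t}F$ by adding $\tau$ to each $y_{\mu,t,a_\mu}$. Second,
$$e^t_ae^{t+1}_b=\chi(y_{p_t,t,a_{p_t}}-y_{1,t+1,b_1}+z_t)\,e^{t+1}_be^t_a,\qquad e^t_ae^{t'}_b=e^{t'}_be^t_a\quad(|t-t'|>1).\tag{7}$$
Third, let $a,b$ have the same colour $t$. A *run* is a maximal nonempty interval $m<\mu<m'$ on which $a_\mu\ne b_\mu$. For each run,
$$\varepsilon\sum_{m\le\mu<m'}\phi(w_\mu,w_{\mu+1})\,s_{m+1}\cdots s_\mu(e^t_ae^t_b)=0.\tag{8}$$
Here $w_\mu=y_{\mu,t,b_\mu}-y_{\mu,t,a_\mu}$ on the run, $w_m=-\tau$, $w_{m'}=\tau$, and $s_\mu$ interchanges $a_\mu$ and $b_\mu$.

The first coefficient in (8) is the unit $-\psi(-w_{m+1})$. Dividing by it gives the relations (9), (10) of [1] and their versions for repeated indices. Thus $A_l(\mathcal E,\tau_0)=\mathcal A_l/(\tau-\tau_0)$.

At $\tau=0$, relation (8) says that interchanging a run does not change $e_ae_b$. So $A_l(\mathcal E,0)$ is commutative, and the classes of monomials under these interchanges form a basis.

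To a word $\sigma$ in the letters we attach a point $x(\sigma)$. The letters of colour $t$ occupy the slots of colour $t$ in order. The $\mu$-th coordinate of a letter $e^t_a$ is $y_{\mu,t,a_\mu}+k\tau$, where $k$ is the number of earlier letters of colour $t$ with the same $\mu$-th index. Suppose that (7) or (8) is applied inside $\sigma$ and its coefficients are moved to the left by (6). Then the $y$'s in those coefficients are replaced by the corresponding coordinates of $x(\sigma)$, because $\rho_\alpha$ fixes the $u_{ij}$ and the $w_\mu$.

At each node, the coordinates of $x(\sigma)$ form a union of *strings* $y,y+\tau,y+2\tau,\dots$. The collection of these sets is the *weight* $\lambda$ of $\sigma$. The algebra $\mathcal A_l$ is graded by weight. Its component $\mathcal A_{l,\lambda}$ is the left $\mathcal O(y,z)$-module generated by the words of weight $\lambda$, subject to (7) and (8) applied at adjacent positions.

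Call an ordering of a union of strings *admissible* if each string appears in increasing order. A one-colour word of given weight is the same as a tuple $\sigma=(\sigma_1,\dots,\sigma_p)$ of admissible orderings, one for each node. We denote this word by $[\sigma]$, and put $[\sigma]=0$ if some ordering is inadmissible. Let $r_i$ transpose positions $i$ and $i+1$. For fixed $i$, let $s_\mu$ do this at node $\mu$ only.

For an arbitrary tuple $\sigma$, put $w_\mu=(\sigma_\mu)_{i+1}-(\sigma_\mu)_i$, $w_0=-\tau$ and $w_{p+1}=\tau$. Then the relations (8) imply
$$\varepsilon\sum_{0\le\mu\le p}\phi(w_\mu,w_{\mu+1})\,[s_1\cdots s_\mu\sigma]=0.\tag{9}$$
To see this, let $m$ be the last index with $w_m=-\tau$, and $m'$ the first with $w_{m'}=\tau$. Only terms with $m\le\mu<m'$ can be admissible. If one of them is, then the two entries lie in different strings at every node strictly between $m$ and $m'$, so all of them are. They form the relation (8) for the word $s_1\cdots s_m\sigma$, unless $m'=m+1$. In that case the only coefficient is $\varepsilon\phi(-\tau,\tau)=0$.

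Let $V$ be the free $\mathcal O(y)$-module on the admissible orderings $\gamma$ of one node. Define
$$L_i(v)[\gamma]=\varepsilon\phi(v,w)[\gamma]+\psi(w)[r_i\gamma],\qquad w=\gamma_{i+1}-\gamma_i.\tag{10}$$

**Proposition 3** (cf. [9], [10]). *The operators $L_i$ and $L_j$ commute if $|i-j|>1$, and*
$$L_i(-v)L_i(v)=\psi(v)\psi(-v),\qquad L_i(u)L_{i+1}(u+v)L_i(v)=L_{i+1}(v)L_i(u+v)L_{i+1}(u).\tag{11}$$

**Proof.** Over the field of fractions, (10) defines operators on the span of all orderings. The inadmissible orderings span an invariant subspace, because $\psi(-\tau)=0$. So we may disregard admissibility. The commutation is clear, and the first identity follows from (2) and the oddness of $\phi$.

For the second identity, divide by $\varepsilon^3$ and apply both sides to three entries $[123]$ with consecutive differences $a,b$. Write $f(w)=\phi(\tau,w)$. On both sides the coefficients of $[321]$, $[231]$ and $[312]$ are
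$$f(a)f(b)f(a+b),\qquad f(a)f(a+b)\phi(u,b),\qquad f(b)f(a+b)\phi(v,a).$$
After division by $f(a)$, equality of the coefficients of $[213]$ reads
$$\phi(v,a)\phi(u+v,b)+\phi(u+v,a+b)\phi(u,-a)=\phi(u,b)\phi(v,a+b),$$
which is (3). The case $[132]$ is obtained by interchanging $(u,a)$ and $(v,b)$. Finally, the coefficient of $[123]$ on the left is
$$\phi(u,a)\phi(v,a)\phi(u+v,b)+f(a)f(-a)\phi(u+v,a+b),$$
and on the right $a$ and $b$ are interchanged. By the preceding identity and (2), this coefficient equals
$$\phi(u,a)\phi(u,b)\phi(v,a+b)+(\wp(\tau)-\wp(u))\,\phi(u+v,a+b),$$
which is symmetric in $a$ and $b$. ∎

Call a word *sorted* if its colours are nondecreasing.

**Proposition 4.** *Each $\mathcal A_{l,\lambda}$ is a free $\mathcal O(y,z)$-module. It has a basis in which the sorted words have coordinates in $\mathcal O(y)$.*

**Proof.** The relations (7) say exactly that a word equals its sorted rearrangement times $\prod\chi(u_{ij})^{-1}$. The product is over the links in which $j$ stands before $i$, evaluated at the point of the word. This unit is the same for all terms of a relation (8), since those terms only exchange coordinates between two adjacent letters of one colour. So $\mathcal A_{l,\lambda}$ is obtained by extension of scalars from a tensor product over the colours. It remains to show that the $\mathcal O(y)$-module $G$ generated by the one-colour words of a given weight, subject to (8), is free. We use induction on the number $p$ of nodes.

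Let $V$ belong to the first node. For a set $J$ of positions put $V_J=\sum_{j\in J}L_j(-\tau)V$. Then *$V/V_J$ is free.* Indeed, $L_j(-\tau)[\gamma]=0$ if $\gamma_j,\gamma_{j+1}$ lie in one string, and otherwise
$$L_j(-\tau)[\gamma]=\psi(w)[r_j\gamma]-\psi(-w)[\gamma].$$
Rescale $[\gamma]$ by the unit $\prod\psi(\gamma_k-\gamma_{k'})$, taken over $k<k'$ with entries in different strings. The relations then just identify basis vectors. This settles the case $p=1$, where $J$ consists of all positions.

Let $p\ge2$, and let $G'$ be the corresponding module for the nodes $2,\dots,p$. Fix an admissible ordering $\nu^0$ of the second node that lists the strings one after another, and put $J=\{j:\nu^0_{j+1}=\nu^0_j+\tau\}$. We prove that
$$G\cong(V/V_J)\otimes G'.$$

For the moment, regard the entries of the second node as independent variables. To a step $\nu\to r_i\nu$ between orderings attach the operator $L_i(v)/\psi(v)$, where $v=\nu_i-\nu_{i+1}$. Let $T(\nu,\nu')$ be the product of these operators, from left to right, along a path from $\nu$ to $\nu'$. By Proposition 3 and the Coxeter presentation of the symmetric group, it does not depend on the path.

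If $\nu$ and $\nu'$ order each string in the same way, a shortest path transposes only entries of different strings. Then $T(\nu,\nu')$ can be evaluated at the actual entries, and it is an automorphism of $V$. For admissible $\nu$ put $T_\nu=T(\nu^0,\nu)$. We have
$$T_\nu L_i(v)=\psi(v)\,T_{r_i\nu}\quad\text{if }v\ne-\tau,\qquad\quad T_\nu L_i(-\tau)=L_j(-\tau)\,T(r_j\nu^0,r_i\nu)\quad\text{if }v=-\tau,\tag{12}$$
where $j\in J$ is the position of $\nu_i$ in $\nu^0$. In the second formula, both sides equal $\psi(v)T(\nu^0,r_i\nu)$ before evaluation, and $r_j\nu^0$ and $r_i\nu$ order each string in the same way.

Write a word as $[\gamma]\otimes\omega$, where $\omega$ is a word on the nodes $2,\dots,p$ whose ordering at node 2 is $\nu$. Apply the automorphism $[\gamma]\otimes\omega\mapsto T_\nu[\gamma]\otimes\omega$ of the free module on words. The relations (8) at positions $i,i+1$ fall into three classes.

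(a) *The run starts after node 2.* These relations are $V$ tensored with the corresponding relations of $G'$. They involve only one $\nu$, so their span is unchanged.

(b) *The run contains node 2.* The corresponding relation of $G'$ has the form $\psi(v)\omega=\omega'$, where $\omega'$ is a combination of words with ordering $r_i\nu$ at node 2. Whether the run starts at node 1 or at node 2, the relations of $G$ read
$$L_i(v)[\gamma]\otimes\omega=[\gamma]\otimes\omega',$$
and every admissible $\gamma$ occurs. By (12) they become $T_{r_i\nu}[\gamma]\otimes(\psi(v)\omega-\omega')=0$.

(c) *The run consists of node 1 alone.* These relations are $L_i(-\tau)V\otimes\omega$, where $\nu_{i+1}=\nu_i+\tau$. By (12) they are carried into $V_J\otimes\omega$. For $\nu=\nu^0$ they span all of $V_J\otimes\omega$.

The quotient by (a) and (b) is $V\otimes G'$. The relations $\psi(v)\omega=\omega'$ show that $G'$ is spanned by the words with $\nu=\nu^0$. So the relations (c) span exactly the image of $V_J\otimes G'$. ∎

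## §3. Bosonization of non-symmetric functions

Let $\mathbf A=\prod_l\mathcal A_l$. By Proposition 4 it is a torsion-free left $R$-module.

For functions that depend on $\tau$, put $\hat f=f\prod_{\text{links}}\theta(u_{ij}+\tau/2)$. Let $H_\alpha$ consist of the functions $f(x;z,\tau)$ such that $\hat f$ is a theta function over $R$ and $f$ has type $(C_t,c)$ in the $k$-th slot of colour $t$, where
$$c=\tau\big(\alpha_{t-1}\kappa'-(k-1)(\kappa'+\kappa'')\big),\qquad\alpha_0=0.\tag{13}$$
The matrix of $\hat f$ is positive definite, since each link adds a square to the quadratic form. So $H_\alpha$ is a free $R$-module of finite rank. The restriction $f\mapsto f_0=f|_{\tau=0}$ identifies $H_\alpha/\tau H_\alpha$ with the space of functions satisfying conditions 2 and 3 of §1.

Define $X:H_\alpha\to\mathbf A$, in each factor, by
$$X(f)=\sum_\sigma f(x(\sigma);z,\tau)\,[\sigma],$$
where the sum is over the sorted words of degree $\alpha$. By (6) and (7),
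$$X(f)X(g)=X(f\star g),\qquad f\star g=f\cdot\rho_\alpha g\cdot\prod_{i\in S',\ j\in S}\chi(u_{ij})^{-1}\tag{14}$$
for $f\in H_\alpha$ and $g\in H_\beta$. Here $f$ occupies the set $S$ of the first $\alpha_t$ slots of each colour $t$, the function $g$ occupies the complement $S'$, and the product is over links. Equivalently,
$$\widehat{f\star g}=\hat f\cdot\rho_\alpha\hat g\cdot\prod_{i\in S,\ j\in S'}\theta(u_{ij}+\tau/2)\prod_{i\in S',\ j\in S}e^{\pi\mathrm i\tau}\theta(u_{ij}-\tau/2).\tag{15}$$

We have $f\star g\in H_{\alpha+\beta}$. The condition on poles follows from (15), so only the constants need checking. Since $\chi(u+\eta)=e^{-2\pi\mathrm i\tau}\chi(u)$, the factors $\chi^{-1}$ add $\tau\beta_{t-1}\kappa'$ in a slot of $S$ of colour $t$, and $-\tau\alpha_{t+1}\kappa''$ in a slot of $S'$ of colour $t$ (with $\alpha_{h+1}=0$). In the latter slot, $\rho_\alpha$ adds
$$\tau\big(\alpha_{t-1}\kappa'-\alpha_t(\kappa'+\kappa'')+\alpha_{t+1}\kappa''\big).$$
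The totals are (13) for $\alpha+\beta$.

Let $i,i+1$ be adjacent slots of colour $t$, and put $p=p_t$. In $H_\alpha$ their constants have the form $c$ and $c-\tau(\kappa'+\kappa'')$. Define $H^i_\alpha$ in the same way as $H_\alpha$, with these two constants replaced by $c-\tau\kappa'$ and $c-\tau\kappa''$. The two modules have the same restriction to $\tau=0$. For $g\in H^i_\alpha$ put
$$\Lambda_ig=\varepsilon\phi(-\tau,w_1)\,g+\varepsilon\sum_{1\le\mu\le p}\phi(-w_\mu,w_{\mu+1})\,s_1\cdots s_\mu g,\tag{16}$$
where $w_\mu=x^{i+1}_\mu-x^i_\mu$ and $w_{p+1}=\tau$.

**Proposition 5.** *We have $\Lambda_ig\in H_\alpha$, $(\Lambda_ig)_0=(r_i-1)g_0$ and $X(\Lambda_ig)=0$.*

**Proof.** Each term of (16) has the required type.

- In the first term, $\phi(-\tau,w_1)$ adds $\tau\kappa'$ and $-\tau\kappa'$ to the two constants.
- In the term $\mu=p$, the constants are interchanged, and $\phi(-w_p,\tau)$ adds $\tau\kappa''$ and $-\tau\kappa''$.
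- For $0<\mu<p$, the permutation $s_1\cdots s_\mu$ already produces the required constants. However, in (4) it couples $x^i_\mu$ with $x^{i+1}_{\mu+1}$, and $x^{i+1}_\mu$ with $x^i_{\mu+1}$. The multipliers of $\phi(-w_\mu,w_{\mu+1})$ restore the original couplings.

Two consecutive terms have a simple pole along $w_\mu=0$. Their residues are opposite, because $s_\mu$ acts trivially there. By quasiperiodicity the poles along $w_\mu\in\Gamma$ cancel as well. The product $\prod\theta(u_{ij}+\tau/2)$ is invariant under every $s_\mu$, and $\varepsilon$ removes the poles at $\tau\in\Gamma$. Hence $\Lambda_ig\in H_\alpha$.

At $\tau=0$ the first coefficient in (16) is $-1$, the last is $1$, and the others vanish. This gives the second assertion.

For the third, fix a weight and the letters of the other colours. Multiply (9) by the value of $g$ at $\sigma$ and sum over all tuples $\sigma$, admissible or not. The coefficient of each word in this sum is the value of $\Lambda_ig$ at that word. ∎

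Put $B_\alpha=X(H_\alpha)$. This $R$-module is finitely generated and torsion-free, hence free. Let $\operatorname{Sym}$ denote the sum over $S_\alpha$.

**Proposition 6.** *The rule $X(f)\mapsto\operatorname{Sym}f_0$ defines an injective map on $B_\alpha/\tau B_\alpha$. It takes products to the products of §1.*

**Proof.** Take $l_{\mu,t}\ge\alpha_t$. In $A_l(\mathcal E,0)$, consider a commutative monomial with no repeated index at any node. Its coefficient in $X(f)$ is the value of $\operatorname{Sym}f_0$ at independent variables. So the map is well defined. It is multiplicative by (14), since $\chi=1$ and $\rho_\alpha=1$ at $\tau=0$.

Suppose that $\operatorname{Sym}f_0=0$. The $r_i$ generate $S_\alpha$, so $f_0=\sum_i(r_i-1)(g_i)_0$ for some $g_i\in H^i_\alpha$. By Proposition 5, $f-\sum_i\Lambda_ig_i=\tau f'$ with $f'\in H_\alpha$, and $X(f)=\tau X(f')$. ∎

## §4. Construction of the algebra $Q_{n_1,k_1}\widehat\otimes\dots\widehat\otimes Q_{n_h,k_h}(\mathcal E,\tau)$

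Let $Q\subset\mathbf A$ be the subalgebra generated by $R$ and the modules $B_{\delta_I}$ for all intervals $I$. Each $Q_\alpha$ is a finitely generated submodule of $B_\alpha$, hence free. For $\tau_0\in\mathbb C$ put
$$Q(\tau_0)=Q/(\tau-\tau_0)Q.$$

**Proposition 7.** *The map of Proposition 6 induces an isomorphism of algebras $Q(0)\cong P$.*

**Proof.** The idea is to express condition 4 in a form that survives division by $\tau$. Fix $\alpha$, and take $l_{\mu,t}\ge\alpha_t$. Consider the weights $\lambda$ of degree $\alpha$ in which one string is $\{y,y+\tau\}$ and all other strings have length one. We use the following pairs $(\lambda,\Pi)$, where $\Pi$ is a hyperplane.

- The long string is at node $(p_t,t)$, the variable $y'$ occurs in $\lambda$ at node $(1,t+1)$, and $\Pi$ is $y-y'+z_t=-\tau/2$.
- The long string is at node $(1,t+1)$, the variable $y'$ occurs in $\lambda$ at node $(p_t,t)$, and $\Pi$ is $y'-y+z_t=\tau/2$.

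The product $\prod\theta(u_{ij}+\tau/2)$ has the same value at all words of weight $\lambda$. Multiplying the $\lambda$-component of $X(f)$ by this value gives
$$\sum_\sigma\hat f(x(\sigma))\,[\sigma].\tag{17}$$
In the basis of Proposition 4, the coordinates of (17) are sums of products of entire functions, elements of $R$ and elements of $\mathcal O(y)$. The space $\Pi_0=\Pi\cap\{\tau=0\}$ projects onto both the $z$-space and the $y$-space. So these coordinates are regular at a general point of $\Pi_0$.

Let $B'\subset B_\alpha$ consist of the elements for which these coordinates vanish on $\Pi$, for all the pairs $(\lambda,\Pi)$. A nonzero element of $R$ does not vanish identically on $\Pi$, so $B_\alpha/B'$ is torsion-free. Hence $B'$ is a free direct summand of $B_\alpha$.

*The module $B'/\tau B'$ embeds in $P_\alpha$.* By Proposition 6, we need only check condition 4 for $\operatorname{Sym}f_0$ when $X(f)\in B'$. In the weights under consideration, the only repeated index is at an end node. So two letters of one colour have at most one run, and the commutative monomials form a basis of $A_l(\mathcal E,0)$ in weight $\lambda$. The change to this basis depends on the $y$'s alone, so the coefficients of the monomials in (17) vanish on $\Pi_0$. These coefficients are the values of $\operatorname{Sym}\hat f_0$, halved if a letter is repeated. Their vanishing is condition 4.

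*The module $Q_\alpha$ lies in $B'$.* It is spanned by the elements $X(f)$ with $f=f_1\star\dots\star f_m$, where each factor has at most one slot of each colour. We show that every term of (17) vanishes on $\Pi$.

For a pair of the first kind, let $i<i'$ be the slots carrying $y,y+\tau$, and let $j$ carry $y'$. On $\Pi$ we have $u_{ij}=-\tau/2$ and $u_{i'j}=\tau/2$. The slot $i$ belongs to a strictly earlier factor than $i'$. So either the factor of $i$ precedes that of $j$, or the factor of $j$ precedes that of $i'$. By (15), $\hat f$ is divisible by $\theta(u_{ij}+\tau/2)$ or by $\theta(u_{i'j}-\tau/2)$.

For a pair of the second kind, we have slots $i$ and $j<j'$ with $u_{ij}=\tau/2$ and $u_{ij'}=-\tau/2$. The same argument shows that $\hat f$ is divisible by $\theta(u_{ij}-\tau/2)$ or by $\theta(u_{ij'}+\tau/2)$.

We thus obtain a homomorphism $Q(0)\to P$. It is onto by Proposition 2, because $H_{\delta_I}/\tau H_{\delta_I}=P_{\delta_I}$. It is injective because
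$$\dim_MQ(0)_\alpha=\operatorname{rank}Q_\alpha\le\operatorname{rank}B'=\dim_MB'/\tau B'\le\dim_MP_\alpha.\qquad∎$$

**Theorem.** *The graded associative algebras $Q(\tau)$, $\tau\in\mathbb C$, have the following properties.*

*(a) $Q(\tau)_0=M$ and $Q(\tau)_{\delta_t}=P_{\delta_t}$. Both $P$ and $Q(\tau)$ have the Hilbert function (1).*

*(b) For every $l$ there is a homomorphism $x:Q(\tau)\to A_l(\mathcal E,\tau)$ such that, for $f\in P_{\delta_t}$,*
$$x(f)=\sum_af(y_{1,t,a_1},\dots,y_{p_t,t,a_{p_t}};z)\,e^t_a.$$

*(c) Formula (5) is a Poisson bracket on $P$, and $Q(\tau)$ is a quantization of it. That is, there are graded linear isomorphisms $P\to Q(\tau)$ under which the product depends holomorphically on $\tau$ and*
$$f*_\tau g=fg+\tfrac{\tau}{2}\{f,g\}+O(\tau^2).$$

**Proof.** (a) We have $Q_0=R$. The map $X$ is injective on $H_{\delta_t}$, where the constant (13) is zero, and this identifies $Q(\tau)_{\delta_t}$ with $P_{\delta_t}$. Since $Q_\alpha$ is free, $\dim_MQ(\tau)_\alpha$ does not depend on $\tau$. Now apply Propositions 7 and 2.

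(b) Specialize the projection $Q\subset\mathbf A\to\mathcal A_l$.

(c) The algebras $Q$ and $\mathcal A_l$ have no $\tau$-torsion and are commutative modulo $\tau$. So the commutator divided by $\tau$ defines Poisson brackets on $P$ and on $A_l(\mathcal E,0)$, and $x$ preserves them. We identify the bracket on $P$. Relations (6)–(8) give
$$\{e^t_a,F\}=\Big(D_tF+\sum_\mu\frac{\partial F}{\partial y_{\mu,t,a_\mu}}\Big)e^t_a,\qquad\{e^t_a,e^{t+1}_b\}=\zeta(u)\,e^t_ae^{t+1}_b,$$
where $u$ is the argument of $\chi$ in (7). If $a,b$ have colour $t$ and differ at every node, they give
$$\{e_a,e_b\}=\big(\zeta(w_1)+\zeta(w_{p_t})\big)e_ae_b+\sum_{0<\mu<p_t}\phi(w_\mu,w_{\mu+1})\,s_1\cdots s_\mu(e_ae_b).$$

For large $l$, the bracket of $f$ and $g$ is the coefficient in $\{x(f),x(g)\}$ of a monomial with no repeated index. The terms $\partial F/\partial y_{\mu,t,a_\mu}$ do not contribute to it, because the coefficient of a monomial in $x(f)$ or $x(g)$ involves only the $y$'s indexed by that monomial. By the Leibniz rule, the remaining terms are exactly (5).

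It remains to choose the linear isomorphisms. We use Weyl ordering. On $Q/\tau^2Q$ the commutative product $a\circ b=(ab+ba)/2$ is associative, since its associator is a multiple of a double commutator. By Proposition 2, lifting the generators of $P$ gives a graded ring homomorphism
$$W:P\to(Q/\tau^2Q,\circ)$$
that is the identity on $M$ and reduces to the identity modulo $\tau$. For $m\in M$, $f\in P_\alpha$ and $g\in P$,
$$W(f)W(g)=W(fg)+\tfrac\tau2W(\{f,g\}),\qquad W(mf)=\big(m+\tfrac\tau2D_\alpha m\big)W(f).$$

Let $f_k$ be an $M$-basis of $P_\alpha$. Then the $W(f_k)$ form a basis of $Q_\alpha/\tau^2Q_\alpha$, and this basis lifts to a basis $q_k$ of $Q_\alpha$. Indeed, an invertible matrix over the local ring $R/\tau^2R$ is a product of elementary and diagonal matrices, so it suffices to lift units. A unit $m(1+\tau m')$, with $m,m'\in M$, is already a unit of $R$ if $m'$ is not constant. If $m'$ is constant, it lifts to $me^{\tau m'}$.

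The map
$$\sum_km_kf_k\longmapsto\sum_k\big(e^{\tau D_\alpha/2}m_k\big)\,q_k$$
is a linear isomorphism $P_\alpha\to Q(\tau)_\alpha$ for every $\tau$, and it agrees with $W$ modulo $\tau^2$. The transported product therefore has its coordinates in $R$ and has the stated expansion. ∎
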